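\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{Stable Arrangements under Distributional Constraints:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider many-to-one matching markets with transfers in which firms have linear preferences and face hiring quotas. Jalota, Ostrovsky, and Pavone proved that under polymatroid quotas a stable arrangement exists and can be found by linear programming in polynomial time. Their argument rests on Edmonds' polymatroid intersection theorem. We give a short proof of their full result that uses no theorem about polymatroids. Given a fractional assignment, group together the worker-firm pairs that appear in the same binding quotas. By inclusion--exclusion, every group has integer mass. The cycle argument for doubly stochastic matrices then yields an integral optimum, and duality supplies the salaries. One more chain of inequalities extends the proof to markets with both floors and ceilings on hiring.
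\end{abstract}

\section{Introduction}

Employers often face limits on how many people they may hire from a given region, occupation, or demographic group. When these groups overlap, the market can lack a \emph{stable arrangement}, i.e., an assignment and salaries that no firm and set of workers can jointly improve upon. The main theorem of Jalota, Ostrovsky, and Pavone~\cite[Theorem~3]{JOP} rules out this failure when preferences are linear and the quotas are polymatroid constraints. It also shows that a stable arrangement can be computed from a linear program and its dual.

The difficulty in that theorem lies in showing that the linear program has an integral optimum. In~\cite{JOP} this step is delegated to the polymatroid intersection theorem of Edmonds~\cite{Edmonds}. In the one-to-one market of Shapley and Shubik~\cite{SS}, by contrast, integrality is elementary. A row or column with an integer sum cannot contain exactly one fractional entry, so the fractional entries contain a cycle along which mass can be shifted. In this work, we show that the same argument handles polymatroid quotas once the columns are replaced by a finer partition.

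\subsection{Our Contributions}

Our contribution is a simpler proof of a known theorem. We partition the worker-firm pairs into \emph{cells}, the regions of the Venn diagram of the binding quotas. Expanding a single product shows that every cell has integer mass (Lemma~\ref{lem:cells}). The remaining steps are those of the one-to-one market: a cycle gives integrality (Lemma~\ref{lem:integral}), and dual variables give salaries (Lemma~\ref{lem:salaries}).

The proof of existence takes only linear programming duality for granted. The running time additionally uses a polynomial-time algorithm for linear programs. The same proof gives the extension to lower bound quotas in~\cite[Theorem~5]{JOP}, under a feasibility assumption that is necessary and is left implicit there.

\paragraph{Organization}
Section~\ref{sec:lit} compares our argument with earlier ones, and Section~\ref{sec:model} sets up the market. Section~\ref{sec:main} states and proves the results. Section~\ref{sec:conclusion} concludes.

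\section{Related Literature}\label{sec:lit}

Reading equilibrium prices off a dual linear program goes back to Koopmans and Beckmann~\cite{KB} and Shapley and Shubik~\cite{SS}; see Bikhchandani and Mamer~\cite{BM} for general valuations. Up to slack variables, our linear program is that of Jalota et al.~\cite{JOP}, and Lemma~\ref{lem:salaries} is a condensed form of their duality step. Existence alone can also be obtained by proving that the quotas preserve the substitutes condition, as Kojima, Sun, and Yu~\cite{KSY} do, and then appealing to the salary adjustment process of Kelso and Crawford~\cite{KC}. That route does not by itself give the linear programming statement.

The integrality we need is a case of the intersection theorems of Edmonds~\cite{Edmonds} and, with lower bounds, Frank~\cite{Frank}. The work closest to ours is therefore the short polyhedral proofs of matroid and polymatroid intersection, which have two stages. The first extracts a chain, or a laminar family, from the tight constraints on each side. One either uncrosses an optimal dual solution with the help of a potential function~\cite{Schrijver,Goemans}, or takes a maximal such family and shows by an extremal argument that it spans all tight constraints~\cite{Lee,LRS}. The second stage proves that the two families form a totally unimodular matrix, or bounds their rank by counting. Quotas given only on an intersecting family require the laminar version or a preliminary passage to a rank function, and lower bounds require a further extension.

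Our proof omits the first stage. It keeps the classical observation that the intersection of two overlapping tight sets is tight, but it selects no subfamily and so needs no spanning lemma or potential function. It arrives directly at two partitions, which reduces the second stage to the familiar cycle proof of the Birkhoff--von Neumann theorem~\cite{Birkhoff,vN}. That cycle argument also underlies pipage rounding~\cite{AS} and the treatment of hierarchical quotas by Budish et al.~\cite{BCKM}.

The cells themselves are not new objects. For a base polyhedron they are the successive differences of a maximal chain of tight sets, and they are used to describe its faces~\cite{Fujishige}. The inclusion--exclusion step is the finite form of the $\pi$--$\lambda$ argument of measure theory. What we add is the use of that step in place of the chain or laminar family. We are not aware of an earlier proof that takes this shortcut.

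\section{Model and Definitions}\label{sec:model}

In this section, we recall the market of~\cite{JOP} with linear preferences, together with its two notions of stability.

\subsection{Market Model}

There are finite sets $W$ of workers and $F$ of firms. If firm $f$ hires worker $w$, the worker obtains the value $a_{w,f}\in\mathbb{R}$ and the firm obtains $c_{w,f}\in\mathbb{R}$. Their match value is $\alpha_{w,f}=a_{w,f}+c_{w,f}$.

Each firm $f$ has a family $\cH_f$ of nonempty sets of workers, and each $A\in\cH_f$ carries integer quotas $0\le\rho_f(A)\le g_f(A)$. The sets of workers that $f$ may hire are
\[
\cT_f=\{D\subseteq W:\ \rho_f(A)\le|D\cap A|\le g_f(A)\text{ for all }A\in\cH_f\}.
\]
Until Section~\ref{sec:lower} there are only upper bounds, i.e., $\rho_f=0$, and so $\emptyset\in\cT_f$.

An \emph{arrangement} consists of an \emph{assignment} of pairwise disjoint sets $D_f\subseteq W$ to the firms and of salaries $s_{w,f}\in\mathbb{R}$. A worker $w\in D_f$ has payoff $u_w=a_{w,f}+s_{w,f}$, and an unmatched worker has payoff $u_w=0$. Firm $f$ has payoff $v_f=\sum_{w\in D_f}(c_{w,f}-s_{w,f})$.

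\subsection{Definitions}

A firm $f$ and a set $D\subseteq W$ \emph{block} an arrangement if there are salaries $(r_w)_{w\in D}$ with
\begin{equation}\label{eq:block}
a_{w,f}+r_w\ge u_w\quad\text{for all }w\in D,\qquad \sum_{w\in D}(c_{w,f}-r_w)\ge v_f,
\end{equation}
where at least one inequality is strict.\footnote{In the definitions displayed in~\cite{JOP}, the deviating firm pays the old salaries rather than the new ones. We follow the intended reading, which is the one used in the proof of Lemma~1 there.}

\begin{definition}[Stable and r-Stable Arrangements]
An arrangement is \emph{stable} if $D_f\in\cT_f\cup\{\emptyset\}$ for all $f$, all payoffs are non-negative, and no firm $f$ blocks with a set in $\cT_f\cup\{\emptyset\}$. It is \emph{r-stable} if $D_f\in\cT_f$ for all $f$, the workers' payoffs are non-negative, and no firm $f$ blocks with a set in $\cT_f$.
\end{definition}

With only upper bounds the two notions coincide, since a firm with a negative payoff blocks with $D=\emptyset$.

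\section{Stable Arrangements under Polymatroid Quotas}\label{sec:main}

In this section, we state the main theorem, construct the assignment and then the salaries, and finally add lower bounds.

\subsection{Constraint Structure and Main Result}

Two sets $A,B$ are \emph{intersecting} if $A\cap B$, $A\setminus B$, and $B\setminus A$ are all nonempty.

\begin{definition}[Polymatroid Constraints]\label{def:poly}
Firm $f$ has \emph{polymatroid constraints} if, for all intersecting $A,B\in\cH_f$, the sets $A\cap B$ and $A\cup B$ belong to $\cH_f$ and
\[
g_f(A\cap B)+g_f(A\cup B)\le g_f(A)+g_f(B).
\]
\end{definition}

These conditions are trivial for nested sets, so they hold whenever $A\cap B\neq\emptyset$. The following is Theorem~3 of~\cite{JOP}. As usual, statements about running time refer to rational data.

\begin{theorem}[Existence and Computation of Stable Arrangements]\label{thm:main}
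If every firm has polymatroid constraints, then a stable arrangement exists. One can be computed by linear programming in time polynomial in $|W|$, $|F|$, and $\sum_{f\in F}|\cH_f|$.
\end{theorem}

A \emph{hierarchy} is a family with no intersecting pair. It satisfies Definition~\ref{def:poly} vacuously, which gives the following case.

\begin{corollary}[Hierarchical Constraints]
If every $\cH_f$ is a hierarchy, then the conclusion of Theorem~\ref{thm:main} holds for all non-negative integer upper bounds.
\end{corollary}

\subsection{Integral Assignments by Inclusion--Exclusion}\label{sec:integral}

We treat unmatched workers as hired by a dummy firm $0$, which has no quotas and has $\alpha_{w,0}=0$. Let $E=W\times(F\cup\{0\})$. For $x\in\mathbb{R}^E$, the \emph{mass} of a set $A\subseteq E$ is $x(A)=\sum_{e\in A}x_e$. We collect all quotas in the family $\cH=\{A\times\{f\}:f\in F,\ A\in\cH_f\}$ and write $g(A\times\{f\})=g_f(A)$. Members of $\cH$ that overlap belong to the same firm, so Definition~\ref{def:poly} applies to them. Consider the linear program
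\begin{equation}\label{eq:LP}
\max_{x\ge0}\ \sum_{(w,f)\in E}\alpha_{w,f}x_{w,f}
\quad\text{s.t.}\quad
\sum_{f\in F\cup\{0\}}x_{w,f}=1\ \ (w\in W),\qquad
x(A)\le g(A)\ \ (A\in\cH).
\end{equation}
Its integral feasible points are exactly the assignments with $D_f\in\cT_f$ for all $f$.

Fix a feasible point $x$, and call $A\in\cH$ \emph{tight} if $x(A)=g(A)$. Partition $E$ into \emph{cells} by putting two elements in the same cell when they belong to exactly the same tight sets. Thus every tight set is a union of cells.

\begin{lemma}[Mass of Cells]\label{lem:cells}
Under polymatroid constraints, every cell has integer mass.
\end{lemma}

\begin{proof}
If $A$ and $B$ are tight and $A\cap B\ne\emptyset$, then
\begin{equation}\label{eq:meet}
g(A)+g(B)=x(A\cap B)+x(A\cup B)\le g(A\cap B)+g(A\cup B)\le g(A)+g(B),
\end{equation}
so $A\cap B$ is tight. Hence every intersection of tight sets has integer mass. This includes the intersection of no sets, which is $E$ and has mass $|W|$. The indicator function of a cell $C$ is
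\[
\one_C=\prod_{\substack{A\text{ tight}\\ C\subseteq A}}\one_A\ \prod_{\substack{A\text{ tight}\\ C\cap A=\emptyset}}(1-\one_A).
\]
Expanding the product writes $\one_C$ as an integer combination of indicators of intersections of tight sets. Therefore $x(C)$ is an integer.
\end{proof}

\begin{lemma}[Integral Vertices]\label{lem:integral}
Under polymatroid constraints, every vertex of the feasible region of Program~\eqref{eq:LP} is integral.
\end{lemma}

\begin{proof}
Let $x$ be feasible and not integral. Form a bipartite multigraph in which each pair $(w,f)$ with $x_{w,f}\notin\mathbb{Z}$ is an edge joining the worker $w$ to the cell containing $(w,f)$. The entries of each worker sum to one, and by Lemma~\ref{lem:cells} those of each cell sum to an integer. So no node has degree one, and the graph contains a cycle, possibly of length two.

The cycle has even length. Let $d\in\mathbb{R}^E$ be alternately $+1$ and $-1$ on its edges and zero elsewhere. Then $d$ sums to zero over each worker and over each cell, and hence over each tight set. The other quotas are slack, and $x$ is positive wherever $d\neq0$. Thus $x+\varepsilon d$ and $x-\varepsilon d$ are both feasible for small $\varepsilon>0$, and $x$ is not a vertex.
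\end{proof}

\subsection{Salaries from Duality}

We now support an integral optimum by salaries. This step uses only the fact that each quota concerns a single firm.

\begin{lemma}[Supporting Salaries]\label{lem:salaries}
Let $x$ be an integral optimal solution of Program~\eqref{eq:LP}, and let $\mu_w$ be the multiplier of the constraint of worker $w$ in an optimal dual solution. Then $x$ and the salaries $s_{w,f}=\mu_w-a_{w,f}$ form an r-stable arrangement.
\end{lemma}

\begin{proof}
Write the quotas as $Mx\le h$, and let $\eta\ge0$ be their multipliers in the same dual solution. Dual feasibility says $\alpha_{w,f}-\mu_w\le(M^\top\eta)_{w,f}$, and strong duality says $\alpha^\top x=\sum_w\mu_w+\eta^\top h$. Hence every $y\in\mathbb{R}^E$ with $y\ge0$ and $My\le h$ satisfies
\[
\sum_{(w,f)\in E}(\alpha_{w,f}-\mu_w)\,y_{w,f}\ \le\ \eta^\top My\ \le\ \eta^\top h\ =\sum_{(w,f)\in E}(\alpha_{w,f}-\mu_w)\,x_{w,f}.
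\]
We apply this to vectors $y$ that differ from $x$ at one firm only. At the dummy firm, it shows that $t=x_{w,0}$ maximizes $-\mu_wt$ over $t\ge0$. So $\mu_w\ge0$, with equality if $w$ is unmatched, and therefore $u_w=\mu_w\ge0$ for every worker. At a firm $f\in F$, where $\alpha_{w,f}-\mu_w=c_{w,f}-s_{w,f}$, it shows that
\[
\sum_{w\in D}(\alpha_{w,f}-u_w)\le v_f\qquad\text{for all }D\in\cT_f.
\]
If $f$ blocked with some $D\in\cT_f$, then adding the inequalities in~\eqref{eq:block} would give $\sum_{w\in D}\alpha_{w,f}>\sum_{w\in D}u_w+v_f$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The feasible region of Program~\eqref{eq:LP} is bounded and contains the assignment in which nobody is hired, so it has an optimal vertex. This vertex is integral by Lemma~\ref{lem:integral}. Lemma~\ref{lem:salaries} turns it into an r-stable arrangement, which is stable because there are no lower bounds.

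For the running time, we use the theorem of Tardos~\cite{Tardos}: a rational linear program can be solved with a number of arithmetic operations polynomial in the size of its constraint matrix alone, on numbers of size polynomial in the input. Our matrix has entries in $\{0,\pm1\}$, so Program~\eqref{eq:LP} and its dual can be solved within the stated bound.

If the primal solution $x$ returned is not integral, take $d$ as in the proof of Lemma~\ref{lem:integral}. Optimality of $x$ forces $\alpha^\top d=0$. Move along $d$ until a new quota or non-negativity constraint binds, and repeat. Binding constraints stay binding, so an integral optimum is reached after at most as many moves as there are inequalities. Each move multiplies a common denominator of the entries by at most $|W|$, so the numbers keep polynomial size.
\end{proof}

\subsection{Extension to Lower Bound Constraints}\label{sec:lower}

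We now allow positive floors $\rho_f$. A floor can force a firm to hire at a loss, so the appropriate notion is r-stability.

\begin{definition}[Generalized Polymatroid Constraints]\label{def:gpoly}
Firm $f$ has \emph{generalized polymatroid constraints} if it satisfies Definition~\ref{def:poly} and, for all intersecting $A,B\in\cH_f$, the sets $A\setminus B$ and $B\setminus A$ belong to $\cH_f$ and
\begin{align*}
\rho_f(A\cap B)+\rho_f(A\cup B)&\ge\rho_f(A)+\rho_f(B),\\
g_f(B\setminus A)-\rho_f(A\setminus B)&\le g_f(B)-\rho_f(A).
\end{align*}
\end{definition}

In~\cite{JOP} the last inequality is imposed on all pairs in $\cH_f$, which presupposes that the differences carry quotas. We need it only for intersecting pairs, as in the standard definition~\cite{Frank,TY}. In particular, hierarchies qualify with arbitrary floors and ceilings.

\begin{theorem}[Existence and Computation of r-Stable Arrangements]\label{thm:lower}
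Suppose that every firm has generalized polymatroid constraints and that some assignment satisfies $D_f\in\cT_f$ for all $f$. Then an r-stable arrangement exists. One can be computed by linear programming in time polynomial in $|W|$, $|F|$, and $\sum_{f\in F}|\cH_f|$.
\end{theorem}

The second hypothesis is not written out in~\cite[Theorem~5]{JOP}, but r-stability requires it. It fails, for example, when two firms must each hire the only worker.

\begin{proof}
Write $\rho(A\times\{f\})=\rho_f(A)$ and add the constraints $x(A)\ge\rho(A)$, $A\in\cH$, to Program~\eqref{eq:LP}. The program remains feasible by hypothesis. Call a set tight if it is at its floor or at its ceiling, and define the cells as before. We claim that intersections of tight sets still have integer mass.

By~\eqref{eq:meet}, the sets at their ceilings are closed under nonempty intersection. So are the sets at their floors, by the same chain with $\rho$ in place of $g$ and the inequalities reversed. It remains to consider $A\cap B$ with $A$ at its floor and $B$ at its ceiling. If $A$ and $B$ are not intersecting, then $A\cap B$ is $\emptyset$, $A$, or $B$. Otherwise,
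\[
g(B)-\rho(A)=x(B\setminus A)-x(A\setminus B)\le g(B\setminus A)-\rho(A\setminus B)\le g(B)-\rho(A).
\]
Thus $x(B\setminus A)=g(B\setminus A)$, and $x(A\cap B)=g(B)-g(B\setminus A)$ is an integer. This proves the claim.

The polymatroid condition was used above only to establish this claim. The rest of Lemma~\ref{lem:cells}, Lemma~\ref{lem:integral}, Lemma~\ref{lem:salaries}, and the running time argument therefore apply unchanged, with the floors included among the rows of $Mx\le h$.
\end{proof}

\begin{remark}[Two Arbitrary Polymatroids]
The argument also proves the integrality of the intersection of any two systems of (generalized) polymatroid constraints on $x\in\mathbb{R}^S_{\ge0}$. Add to $S$ one element that lies in no constraint, and give it mass $-x(S)$ so that the total mass is an integer. Each system then has cells of integer mass, and the cycle of Lemma~\ref{lem:integral} runs between the cells of the two systems. It has at least two edges, so $d$ is nonzero on $S$.
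\end{remark}

\section{Conclusion and Future Work}\label{sec:conclusion}

In this work, we proved the existence and polynomial-time computability of stable arrangements under polymatroid quotas, and of r-stable arrangements under generalized polymatroid quotas. The structure of the quotas entered only once, to show that intersections of binding quotas have integer mass. After inclusion--exclusion, the proof was that of the one-to-one assignment market.

Lemma~\ref{lem:salaries} holds for arbitrary quotas, and the rounding procedure needs cells of integer mass only at the optimal points it visits. Natural joint conditions on quotas and match values that ensure this weaker property would carry the method beyond generalized polymatroids, a direction raised in~\cite{JOP}.

\begin{thebibliography}{99}

\bibitem{JOP} D.~Jalota, M.~Ostrovsky, and M.~Pavone. Matching with transfers under distributional constraints. arXiv:2202.05232, 2022.

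\bibitem{Edmonds} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem{SS} L.~S. Shapley and M.~Shubik. The assignment game I: The core. \emph{International Journal of Game Theory}, 1:111--130, 1971.

\bibitem{KB} T.~C. Koopmans and M.~Beckmann. Assignment problems and the location of economic activities. \emph{Econometrica}, 25:53--76, 1957.

\bibitem{BM} S.~Bikhchandani and J.~W. Mamer. Competitive equilibrium in an exchange economy with indivisibilities. \emph{Journal of Economic Theory}, 74:385--413, 1997.

\bibitem{KSY} F.~Kojima, N.~Sun, and N.~N. Yu. Job matching under constraints. \emph{American Economic Review}, 110:2935--2947, 2020.

\bibitem{KC} A.~S. Kelso and V.~P. Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 50:1483--1504, 1982.

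\bibitem{Frank} A.~Frank. Generalized polymatroids. In \emph{Finite and Infinite Sets}, pages 285--294. North-Holland, 1984.

\bibitem{Schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Chapter~41. Springer, 2003.

\bibitem{Goemans} M.~X. Goemans. Advanced Combinatorial Optimization (18.438), Lecture~12. MIT lecture notes, 2009.

\bibitem{Lee} J.~Lee. \emph{A First Course in Combinatorial Optimization}. Cambridge University Press, 2004.

\bibitem{LRS} L.~C. Lau, R.~Ravi, and M.~Singh. \emph{Iterative Methods in Combinatorial Optimization}. Cambridge University Press, 2011.

\bibitem{Birkhoff} G.~Birkhoff. Tres observaciones sobre el \'algebra lineal. \emph{Universidad Nacional de Tucum\'an, Revista, Serie A}, 5:147--151, 1946.

\bibitem{vN} J.~von Neumann. A certain zero-sum two-person game equivalent to the optimal assignment problem. In \emph{Contributions to the Theory of Games II}, pages 5--12. Princeton University Press, 1953.

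\bibitem{AS} A.~A. Ageev and M.~I. Sviridenko. Pipage rounding: A new method of constructing algorithms with proven performance guarantee. \emph{Journal of Combinatorial Optimization}, 8:307--328, 2004.

\bibitem{BCKM} E.~Budish, Y.-K. Che, F.~Kojima, and P.~Milgrom. Designing random allocation mechanisms: Theory and applications. \emph{American Economic Review}, 103:585--623, 2013.

\bibitem{Fujishige} S.~Fujishige. \emph{Submodular Functions and Optimization}, second edition. Elsevier, 2005.

\bibitem{Tardos} \'E.~Tardos. A strongly polynomial algorithm to solve combinatorial linear programs. \emph{Operations Research}, 34:250--256, 1986.

\bibitem{TY} K.~Takazawa and Y.~Yokoi. A generalized-polymatroid approach to disjoint common independent sets in two matroids. arXiv:1805.05528, 2018.

\end{thebibliography}

\end{document}
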